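\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sphere}{\mathbb{S}}

\begin{document}

\title{On the leaf spaces of composed Clifford foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a singular Riemannian foliation, with closed leaves and of codimension
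at least two, of a round sphere of dimension at least $599$. We prove that it is
a composed Clifford foliation if and only if its leaf space is a spherical join
scaled by $\frac12$. If the foliation is reducible, it is enough that the leaf
space have a lower curvature bound greater than~$1$.
\end{abstract}

\maketitle

Near each of its points, a singular Riemannian foliation is modelled on a
singular Riemannian foliation of a round sphere. The classification of the
latter is therefore the basic open problem of the theory. It is known for
isoparametric foliations of codimension one, for polar foliations of higher
codimension~\cite{Th}, for regular foliations~\cite{LW}, and for foliations
defined by quadratic polynomials~\cite{MR2}.

The main source of inhomogeneous examples is Radeschi's extension~\cite{Rad} of
the construction of Ferus, Karcher and M\"unzner~\cite{FKM}. Out of a Clifford
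system $C=(P_0,\ldots,P_m)$ and an arbitrary singular Riemannian foliation
$(\sphere^m,\fol_0)$, it produces the \emph{composed foliation}
$\fol_0\circ\fol_C$ of a larger sphere (see subsection~\ref{clif}). While every
leaf space of a unit sphere has curvature at least~$1$, that of a composed
foliation has curvature at least~$4$, and one would like to recognize composed
foliations from such metric information. Radeschi did this for the Clifford
foliations $\fol_C$ themselves, whose leaf spaces are spheres or hemispheres.
The expectation that constant curvature~$4$ always forces a foliation to be
composed was then refuted by Gorodski and Radeschi~\cite{GR}, by means of actions
of $\Spin(9)$ and $\Spin(9)\cdot\SO(2)$ on $\sphere^{31}$.

We show that in high dimensions the whole class of composed foliations does have
a metric characterization. We assume nothing about homogeneity or about the
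singularities of the leaf space, and the dimension bound does not depend on the
codimension. Curvature bounds are meant in the sense of Alexandrov.

\begin{theorem*}
Let $\fol$ be a singular Riemannian foliation of $\sphere^{n-1}$, $n\geq600$,
with closed leaves and with leaf space $X$ of dimension at least~$2$.
The following are equivalent:
\begin{itemize}
\item[(a)] $\fol$ is a composed foliation $\fol_0\circ\fol_C$.
\item[(b)] $X$ is isometric to $\frac12(Y_1*Y_2)$, where $Y_1*Y_2$ is the
spherical join of two nonempty Alexandrov spaces of curvature $\geq1$.
\item[(c)] $X$ has curvature $\geq4$, and $\fol$ is contained in an
isoparametric foliation of codimension one.
\end{itemize}
If $\fol$ is reducible, they are also equivalent to:
\begin{itemize}
\item[(d)] $X$ has curvature $\geq\kappa$ for some $\kappa>1$.
\end{itemize}
\end{theorem*}

Here $Y_i$ has diameter at most $\pi$, and may be a point or a pair of points at
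distance~$\pi$. A foliation is \emph{reducible} if some proper great sphere is a
union of leaves. Some bound on $n$ is necessary, since the two leaf spaces
in~\cite{GR} satisfy~(b). We do not expect $600$ to be optimal. We have not been
able to decide whether, for large $n$, the second hypothesis in~(c) can be dropped.

Condition (b) mentions neither the dimensions of the leaves nor the foliation.
Writing $\rho$ for the Hurwitz--Radon function, we obtain:

\begin{corollary}\label{cor1}
Among the foliations considered in the Main Theorem, the property of being
composed depends only on the isometry class of $X$. If $X$ satisfies~(b), then
$n$ is even and $\dim X\leq\rho(n/2)+1$, with equality only for Clifford foliations.
\end{corollary}

Let $\kappa_X$ be the largest lower curvature bound of $X$. For orbit spaces,
Gorodski and Lytchak~\cite{GL} proved that $\kappa_X\leq4$, and Gorodski~\cite{Go}
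determined when $\kappa_X>1$. Their arguments rest on the representation theory
of the acting group. Condition~(d) gives a gap theorem which needs no group:

\begin{corollary}\label{cor2}
In the setting of the Main Theorem, suppose that $X$ has diameter at
least~$\pi/2$. Then either $\kappa_X=1$, or $\kappa_X=4$ and $\fol$ is composed.
\end{corollary}

The reducible case amounts to classifying the foliations of a product of two
spheres which are transverse to both factors, in any codimension. Foliations of
codimension one of $\sphere^k\times\sphere^k$ were studied recently by
Wang~\cite{Wa}, who classified them for even $k\neq4$.

The idea of the proof is to find a great sphere of dimension $\frac n2-1$ inside
a leaf. The slice foliations along it form a twisted family, and Adams' theorem
on vector fields forces them to have a very large symmetry group. This yields a
boundary face of $X$ of large multiplicity. Such a face is cut out by a quartic
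polynomial, from which the Clifford system is recovered.

The paper is arranged as follows. The preliminaries are followed by one section
on boundary faces and one on the topological tool. We then treat the reducible
and the irreducible case in turn. A brief final section deals with joins and
completes the proof.

\section{Preliminaries}

\subsection{Singular Riemannian foliations}\label{srf}
Throughout, $\fol$ is a singular Riemannian foliation of
$\sphere=\sphere^{n-1}$ with closed connected leaves, extended to $\RR^n$ by
homotheties. We write $r$ for the norm on $\RR^n$, $\sphere(E)$ for the unit
sphere of a subspace $E$, and $\pi:\sphere\to X$ for the projection to the leaf
space. The principal leaves form an open dense set on which $\pi$ is a Riemannian
submersion. Its image $X_0$ is the set of points of $X$ with Euclidean tangent
cone. We say that $\fol$ is \emph{contained} in $\fol'$ if each leaf of $\fol$
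lies in a leaf of $\fol'$.

A function is \emph{basic} if it is constant on leaves. By Lytchak and
Radeschi~\cite{LR}, the average $[f]$ of a homogeneous polynomial $f$ over the
leaves is a homogeneous polynomial of the same degree or zero, and finitely many
basic polynomials separate the leaves. If $f$ is a basic polynomial, then so are
$\Delta f$ and $|\nabla f|^2$. The leaves and the strata of $\fol$ are thus
smooth and semialgebraic, hence real analytic~\cite[Prop.~8.1.8]{BCR}.

If $\fol$ is irreducible, then there is no nonzero basic linear form, and every
basic quadratic form is a multiple of $r^2$. Indeed, the set where such a
function attains its maximum on $\sphere$ is a union of leaves.

For a leaf $L$ and $x\in L$, the normal space $\nu_xL\subset T_x\sphere$ carries
the \emph{slice foliation} $\fol_x$. Each of its leaves is mapped by $\exp$ into
a single leaf of $\fol$. Call a linear isometry $g:\nu_xL\to\nu_{x'}L$
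\emph{admissible} if $\exp(v)$ and $\exp(gv)$ lie in the same leaf for all~$v$.
The Slice Theorem of Mendes and Radeschi~\cite[Theorem~A and its proof]{MR1} says
that the admissible maps with source $\nu_xL$ form a principal bundle over $L$,
and that near $L$ the foliation is the associated bundle with fiber $\fol_x$.
We denote by $K_x\subset\SO(\nu_xL)$ the identity component of the structure
group. It is compact and preserves every leaf of $\fol_x$.

\subsection{Isoparametric foliations}
By an isoparametric foliation we always mean one of codimension one. According
to M\"unzner~\cite{Mu}, every connected hypersurface of $\sphere$ with constant
principal curvatures is open in a leaf of such a foliation. If there are $g$
distinct principal curvatures, then $g\in\{1,2,3,4,6\}$, and there are two focal
manifolds, of codimension at least two and at distance $\pi/g$. If $t$ is the
distance to one of them, then $\cos gt$ is the restriction of a homogeneous
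polynomial of degree~$g$. A \emph{normal segment} is a shortest geodesic between
the focal manifolds.

\begin{lem}\label{slide}
Let $\fol$ be contained in an isoparametric foliation, let $y$ and $y'$ lie in
one leaf of $\fol$, and let $y_1$ lie on a normal segment through $y$. Then the
leaf of $y_1$ meets a normal segment through $y'$.
\end{lem}

\begin{proof}
By equidistance, this leaf has a point at distance $|t(y)-t(y_1)|$ from $y'$.
\end{proof}

\subsection{Clifford systems and composed foliations}\label{clif}
The following facts are from~\cite{FKM,Rad}. A \emph{Clifford system}
$C=(P_0,\ldots,P_m)$ on $\RR^{2l}$, $m\geq1$, consists of anticommuting symmetric
involutions. Necessarily $m\leq\rho(l)$, where $\rho(2^{4i+j}k)=8i+2^j$ for $k$
odd and $0\leq j\leq3$. Note that $\rho(l)\leq2\log_2l+2$. We always have
$l\geq300$, so $l>2m+1$.

The fibers of $\pi_C(x)=(\scal{P_0x,x},\ldots,\scal{P_mx,x})$ form the
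\emph{Clifford foliation} $\fol_C$ of $\sphere^{2l-1}$. The image of $\pi_C$ is
the unit ball of $\RR^{m+1}$, which we identify with the span of $C$. For a
singular Riemannian foliation $(\sphere^m,\fol_0)$, the leaves of
$\fol_0\circ\fol_C$ are the sets $\pi_C^{-1}(cL_0)$, where $0\leq c\leq1$ and
$L_0\in\fol_0$. If the leaves are closed, then
\begin{equation}\label{quot}
\sphere^{2l-1}/(\fol_0\circ\fol_C)=\tfrac12\big(\{\mathrm{pt}\}*(\sphere^m/\fol_0)\big).
\end{equation}

The level sets of $|\pi_C|$ form the isoparametric foliation of \emph{FKM-type}
$\tilde\fol_C$, which has $g=4$. One focal manifold is $M_+=\pi_C^{-1}(0)$. It has
codimension $m+1$, and its normal space at $x$ is $\{Px:P\in\RR^{m+1}\}$. The
other one, $M_-$, is the disjoint union of the spheres $\sphere(E_+(P))$,
$P\in\sphere^m$, where $E_\pm(P)$ are the $l$-dimensional eigenspaces of $P$. Its
normal space at $z\in\sphere(E_+(P))$ is
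\begin{equation}\label{normal}
\nu_z=\{e\in E_-(P):\ \scal{e,Qz}=0\ \text{ for all } Q\in\RR^{m+1},\ Q\perp P\}.
\end{equation}
For a unit vector $e\in\nu_z$, the shape operator $A_e$ has eigenvalues $0,\pm1$.
For $0\leq t\leq\pi/4$,
\begin{equation}\label{fiber}
\pi_C^{-1}\big((\cos2t)P\big)=\{\cos t\,z+\sin t\,e:\ z\in\sphere(E_+(P)),\ e\in\sphere(\nu_z)\}.
\end{equation}

We need the following part of the classification of isoparametric hypersurfaces.

\begin{thm}[\cite{Mu,Ab,Sto,CCJ}]\label{class}
An isoparametric foliation of $\sphere^{n-1}$, $n\geq600$, either has $g\leq2$
or is of FKM-type.
\end{thm}

\section{Boundary faces and composed foliations}\label{faces}

Call $x$ a \emph{boundary point of type $N$} if $\fol_x$ is the product of the
foliation of $\RR^N$ by concentric spheres and a foliation by points.
Equivalently, the stratum of $x$ has codimension $N$, and the dimension of the
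nearby leaves outside it exceeds that of the leaf of $x$ by $N-1$.

\begin{lem}\label{boundary}
Suppose that a connected subgroup $G\subset K_x$ is transitive on $\sphere(B)$
and trivial on $B^\perp$, for a subspace $B\subset\nu_xL$ with $\dim B\geq2$.
Then $\fol$ has a boundary point of type $N\geq\dim B$.
\end{lem}

\begin{proof}
Let $E\supset B$ be the orthogonal complement in $\nu_xL$ of the subspace of
point leaves of $\fol_x$. If $\sphere(E)$ is a leaf, then $x$ is the required
point. Otherwise take $v\in\sphere(B)$ and a unit vector $w\in T_v\sphere(E)$
normal to the leaf of $v$. This leaf contains $\sphere(B)$, so $w\perp B$ and $G$
fixes $w$. The great circle through $v$ and $w$ is horizontal. Hence the normal
space at $w$ to its leaf in $\sphere(E)$ contains $v$, and therefore $B$.

The slice foliation of $\fol_x|_{\sphere(E)}$ at $w$ thus satisfies the same
hypothesis as $\fol_x$, in smaller dimension. By induction, $\fol_x$ has a
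boundary point of type at least $\dim B$. By the Slice Theorem, so does $\fol$.
\end{proof}

\begin{lem}\label{poly}
Let $x$ be a boundary point of type $N\geq3$, and let $\Sigma\subset\RR^n\setminus\{0\}$
be the cone over a connected neighborhood of its leaf in its stratum, chosen to
be a union of leaves. There is a homogeneous basic polynomial $h\geq0$,
irreducible over $\CC$, which vanishes on $\Sigma$ and divides every basic
polynomial vanishing on~$\Sigma$. Near some point of $\Sigma$, the zero set of
$h$ is $\Sigma$. Moreover
\begin{equation}\label{heq}
|\nabla h|^2=4hp,\qquad \Delta h=2Np
\end{equation}
for a basic polynomial $p$, and $\deg h\leq 2(n-2)/(N-2)$.
\end{lem}

\begin{proof}
Near $x$ we use analytic normal coordinates $(\sigma,v)\in\Sigma\times\RR^N$, and
put $\varphi=|v|^2$. The complex hypersurface germ $Z=\{\varphi=0\}$ is
irreducible because $N\geq3$. A basic polynomial is an analytic function of
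$(\sigma,\varphi)$, so if it vanishes on $\Sigma$, it vanishes on $Z$. There is a
nonzero such polynomial, namely $[f^2]$ for any polynomial $f\neq0$ vanishing on
$\Sigma$. The Zariski closure of $Z$ is therefore an irreducible hypersurface. It
is a cone and is invariant under conjugation, so its reduced equation $h$ can be
taken real and homogeneous. Then $h$ divides every polynomial vanishing on $Z$,
and by analyticity $h$ vanishes on all of $\Sigma$.

Write $h=u\varphi$ near $x$. Since $|\nabla\varphi|^2=4\varphi$, the polynomial
$|\nabla h|^2$ vanishes on $Z$, and so it equals $4hp$ for a polynomial $p$. In
particular $\nabla h=0$ at every real zero of~$h$. An irreducible polynomial with
this property does not change sign~\cite[Thm.~4.5.1]{BCR}, and we may assume
$h\geq0$. Now $[h]$ is nonzero, vanishes on $\Sigma$, and has the same degree as
$h$. It is thus a constant multiple of $h$. Hence $h$ is basic, and so is $p$.

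It follows that $u$ is a function of $(\sigma,\varphi)$. If $u$ vanished on
$\Sigma$, then $\varphi^2$ would divide $h$, and $h$ would divide its own partial
derivatives. So $u\neq0$ on a nonempty open subset of $\Sigma$. There the zero
set of $h$ is locally $\Sigma$, and $p=u$, $\Delta h=2Nu$. The basic polynomial
$\Delta h-2Np$ therefore vanishes on $\Sigma$. Its degree is smaller than that of
$h$, so it is zero.

Finally, let $k=\deg h$. At a maximum point of $h|_\sphere$ we have
$|\nabla h|=kh$ and $\Delta h\leq k(k+n-2)h$. By~\eqref{heq} this gives
$Nk/2\leq k+n-2$, which is the asserted bound.
\end{proof}

\begin{prop}\label{criterion}
Let $n=2l\geq600$, and suppose that $\fol$ has a boundary point of type
$N\geq l-\rho(l)$. Then the polynomial $h$ of Lemma~\ref{poly} has degree $2$
or~$4$. If $\deg h=4$ and $p$ is a multiple of $r^2$, then $\fol$ is composed.
\end{prop}

\begin{proof}
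The degree is even and at most $4(l-1)/(l-\rho(l)-2)<6$. For the second claim,
scale $h$ so that $p=r^2$. By~\eqref{heq}, the basic polynomial $\Psi=r^4-8h$
satisfies
\[ |\nabla\Psi|^2=16r^6,\qquad \Delta\Psi=(4n+8-16N)r^2. \]
The components of its level sets in $\sphere$ therefore form an isoparametric
foliation which contains $\fol$. We have $\Psi=\pm\cos4t$, where $t$ is the
distance to a focal manifold, and $g$ divides $4$. If $g\leq2$, then $h$ is a
homogeneous quadratic expression in $r^2$ and one other quadratic form, and so it
factors over $\CC$. Thus $g=4$, and by Theorem~\ref{class} the foliation is
$\tilde\fol_C$ for a Clifford system $C$. The zero set of $h$ in $\sphere$ is a
focal manifold of codimension $N>\rho(l)+1$, so it is $M_-$.

For $z$ in the open subset $\Sigma\cap\sphere$ of $M_-$, the sphere
$\sphere(\nu_z)$ is a leaf of $\fol_z$. Hence every basic polynomial $f$ satisfies
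\begin{equation}\label{move}
f(\cos t\,z+\sin t\,e)=f(\cos t\,z+\sin t\,e')\qquad
\text{for } e,e'\in\sphere(\nu_z),\ t\in\RR.
\end{equation}
By analyticity this holds for all $z\in M_-$. Let $(z,e)$ and $(z',e')$ describe
two points of the fiber~\eqref{fiber}. As $l>2m$, there is a unit vector
$e''\in\nu_z\cap\nu_{z'}$. It lies in $\sphere(E_+(-P))\subset M_-$, and
$z,z'\in\nu_{e''}$ by~\eqref{normal}. Applying~\eqref{move} at $z$, $e''$ and
$z'$, we see that $f$ takes the same value at the points described by
\[ (z,e),\quad (z,e''),\quad (z',e''),\quad (z',e'). \]
Therefore $\fol_C$ is contained in $\fol$.

We conclude as in~\cite[Lemma~2.1]{GR}. The manifold $M_+$ is a leaf of $\fol$.
For $x\in M_+$, the slice foliation $\fol_x$ defines, through $P\mapsto Px$, a
singular Riemannian foliation $\fol_0$ of $\sphere^m$. We have
$\pi_C(\cos t\,x+\sin t\,Px)=(\sin2t)P$, and leaves are connected. So the leaves
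near $M_+$ are the sets $\pi_C^{-1}(cL_0)$ with $L_0\in\fol_0$ and $c$ small.
Since $\pi_C$ maps normal segments to radii, Lemma~\ref{slide} extends this to
all $c\leq1$.
\end{proof}

\section{Structure groups over spheres}\label{top}

In this section $l\geq300$, $s=\rho(l)+1$ and $d=l-s$. Thus
$s\leq2\log_2l+3$, $d\geq281$ and $l<1.1\,d$. For distinct points
$a,b\in\sphere^{l-1}$ put
\[ U_{a,b}=\{g\in\SO(l):\ ga\neq b\}. \]
This space fibers over $\sphere^{l-1}\setminus\{b\}$, so it is homotopy
equivalent to the stabilizer $\SO(l-1)$ of $a$. Let $\tau\in\pi_{l-2}(U_{a,b})$
be the class of the clutching function of $T\sphere^{l-1}$.

We call a compact connected subgroup of $\SO(l)$ \emph{large} if it has simple
Lie algebra, is transitive on $\sphere(B)$, and is trivial on $B^\perp$, for some
subspace $B$ with $\dim B\geq l-\rho(l)$. By the classification of transitive
actions on spheres, a large group is $\SO(N)$, $\SU(N)$ or $\Sp(N)$, acting on
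$B$ by the standard representation. Its Lie algebra has no nontrivial
representation of dimension less than $s$.

The next result is in the spirit of the work of Leonard~\cite{Le} and of
\v Cadek and Crabb~\cite{CC} on $G$-structures on spheres, which is the case
where $G$ fixes $a$. We also need groups without fixed vectors.

\begin{prop}\label{large}
Let $G\subset\SO(l)$ be closed and connected, and let $b\notin Ga$. If $\tau$
lies in the image of $\pi_{l-2}(G)\to\pi_{l-2}(U_{a,b})$, then $G$ has a large
normal subgroup.
\end{prop}

\begin{proof}
Let $I\subset\pi_{l-2}(U_{a,b})$ be the image of $\pi_{l-2}(\SO(d))$, where
$\SO(d)$ is the stabilizer of any orthonormal $s$-frame with first vector $a$. By
Adams~\cite{Ad2}, $\sphere^{l-1}$ does not carry $\rho(l)$ pointwise independent
vector fields, so $\tau\notin I$. Say that $G$ is \emph{negligible at $(a,b)$} if
$\pi_{l-2}(G)$ maps into $I$. The group $\pi_{l-2}(G)$ is generated by the
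contributions of the simple factors. It thus suffices to prove that a simple
group $G$ which is not large is negligible at every pair with $b\notin Ga$.

\smallskip
\emph{1.\ It is enough to find one such pair.} By the classification of linear
actions of cohomogeneity one~\cite{HL,Str}, a simple group acting with
cohomogeneity at most one on $\sphere^{l-1}$ is large. Hence the pairs with
$b\in Ga$ form a compact semialgebraic set of codimension at least two, and its
complement is connected. The spaces $U_{a,b}$ form a fiber bundle over this
complement, so negligibility is a locally constant property on it.

\smallskip
\emph{2.\ If some orthonormal $s$-frame $f$ has $\dim Gf<d$, then $G$ is
negligible.} The Stiefel manifold $\SO(l)/\SO(d)$ is $(d-1)$-connected, so the
orbit $Gf$ contracts smoothly to $f$ inside it. During the contraction, the first
vectors of the frames sweep out a set of dimension at most $d<l-1$. Let $a$ be
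the first vector of $f$, and choose $b$ outside this set. Lifting the
contraction, we deform $G$ within $U_{a,b}$ into the stabilizer of $f$.

\smallskip
\emph{3.\ We may assume that $G$ is irreducible on a subspace $B$ and trivial on
$B^\perp$.} Suppose $\RR^l=B_1\oplus\cdots\oplus B_k$, with $k\geq2$ irreducible
summands. Let $G_j$ be the image of $G$ in $\SO(B_j)\subset\SO(l)$. If $G_j$ were
large, then $G$ would act trivially on $B_j^\perp$ and would be large itself.
For $a\in B_1$ and $b\in B_2$ we have $G\subset\prod G_j\subset U_{a,b}$. So $G$
is negligible if all the $G_j$ are.

\smallskip
\emph{4.\ Conclusion.} If $\dim B\leq d$ or $\dim G<d$, then Step~2 applies.
Otherwise $G$ is not transitive on $\sphere(B)$, and $\dim G\geq281$. Hence $G$
is a classical group of rank at least $12$, with standard module $\FF^N$, where
$\FF=\RR,\CC$ or $\HH$. Moreover $\dim B<1.1\dim G$. By Weyl's dimension formula
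(compare~\cite[Thm.~5.1]{Lu}), $B$ is then one of the following spaces of
$N\times N$ matrices over $\FF$: the Lie algebra of $G$, the traceless Hermitian
matrices, or, for $\FF=\CC$, the symmetric or the skew-symmetric matrices. With
$\delta=\dim_\RR\FF$, each of them has real dimension at least $\delta N(N-1)/2$.
Thus $N\leq\sqrt{2l/\delta}+1$.

Let $k\geq1$ be the least integer with $\delta k(k-1)/2\geq s$, so that
$k\leq\sqrt{2s/\delta}+2$. Since $s\leq2\log_2l+3$ and $l\geq300$,
\[ \delta kN\leq(\sqrt{2s}+4)(\sqrt{2l}+2)<l-s=d. \]
As $d\leq\dim G\leq\delta N^2$, we have $k<N$. The matrices in $B$ supported in
the upper left $k\times k$ block form a space of dimension at least $s$. Choose
the frame $f$ in this space. Its orbit is a quotient of the manifold of
orthonormal $k$-frames in $\FF^N$, and so has dimension at most $\delta kN<d$.
Step~2 finishes the proof.
\end{proof}

\section{The reducible case}\label{red}

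The curvature assumption is needed only in the following lemma.

\begin{lem}\label{poles}
Suppose that $\dim X\geq2$ and that $X$ has curvature $\geq\kappa>1$. If a proper
great sphere $\sphere(E)$ is a union of leaves, then $\sphere(E)$ and
$\sphere(E^\perp)$ are single leaves.
\end{lem}

\begin{proof}
By equidistance, $\sphere(E^\perp)$ is a union of leaves too, so it suffices to
treat $\sphere(E)$. We may assume $\kappa<4$. Two distinct leaves in $\sphere(E)$
would be at distance at most $\pi/\sqrt\kappa<\pi$, so a shortest arc between
them would lie in $\sphere(E)$. Its image is a shortest geodesic of $X$ which
stays at distance $\pi/2$ from any given point of $\pi(\sphere(E^\perp))$. This
contradicts triangle comparison. Indeed $\pi/2>\pi/(2\sqrt\kappa)$, so in the
sphere of curvature $\kappa$ an isosceles triangle with legs $\pi/2$ and short
base has median longer than $\pi/2$.
\end{proof}

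\begin{prop}\label{product}
Let $n\geq600$ and $\dim X\geq2$. Suppose that $\RR^n=E_+\oplus E_-$ is an
orthogonal decomposition such that $S_\pm=\sphere(E_\pm)$ are leaves. Then $\fol$
is composed.
\end{prop}

The proof occupies the next three subsections. The foliation $\fol$ is contained
in the isoparametric foliation by the tubes $\cos t\,S_++\sin t\,S_-$. By
Lemma~\ref{slide}, all these hypersurfaces carry the same foliation $\mathcal G$
of $M=S_+\times S_-$, and $\mathcal G$ has positive codimension. Let $\Lambda$ be
a leaf of $\mathcal G$. By the Slice Theorem along $S_+$, the projection
$(M,\Lambda)\to S_+$ is a locally trivial bundle of pairs. We denote its fiber
over $x$ by $(S_-,\Lambda_x)$. The components of $\Lambda_x$ are leaves of
$\fol_x$. In the same way, $(M,\Lambda)\to S_-$ is a bundle with fibers
$(S_+,\Lambda^y)$.

\subsection{The two spheres have the same dimension}
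Let $\alpha=\dim S_+\leq\beta=\dim S_-$. Since $S_-$ is simply connected, the
sets $\Lambda^y$ are connected. If $\alpha=1$, they are points. Then all leaves
of $\mathcal G$ are hypersurfaces, and $\fol_x$ is an isoparametric foliation of
$S_-$ without focal manifolds, which is impossible. So $\alpha\geq2$, and the
sets $\Lambda_x$ are connected as well.

The two bundle structures show that the inclusions $\Lambda^y\subset S_+$,
$\Lambda\subset M$ and $\Lambda_x\subset S_-$ have equivalent homotopy fibers.
The first and last inclusions are null-homotopic, whence
\[ \Lambda^y\times\Omega\sphere^\alpha\simeq\Lambda_x\times\Omega\sphere^\beta. \]
The bottom cell of $\Omega\sphere^\beta$ is a spherical homology class of degree
$\beta-1$ which is nonzero both rationally and modulo~$2$. Suppose
$\alpha<\beta$. Then $\dim\Lambda^y<\beta-1$, so $\Omega\sphere^\alpha$ has a
spherical class with the same properties. In particular
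$\pi_\beta(\sphere^\alpha)$ is infinite, and $\beta=2\alpha-1$ by Serre's theorem.
The Hurewicz map
$\pi_{2\alpha-2}(\Omega\sphere^\alpha)\to H_{2\alpha-2}(\Omega\sphere^\alpha)=\ZZ$
is the Hopf invariant up to sign, so we obtain a map of odd Hopf invariant. By
Adams~\cite{Ad1}, $\alpha\leq8$ and $n\leq25$, a contradiction. Hence
$\dim E_+=\dim E_-=l\geq300$.

\subsection{The slice foliations have a large symmetry group}
Fix $x\in S_+$ and $y\in S_-$, and identify $\nu_xS_+=E_-$ with $\RR^l$. Let $D$
be the disc of dimension $l-1$, and let $c:D\to S_+$ collapse $\partial D$ to
$x$. We use $c$ to identify the interior $D^\circ$ with $S_+\setminus\{x\}$. The
bundle of admissible maps becomes trivial over $D$. So there is a map
\[ j:(D,\partial D)\to(\SO(l),K_x), \]
smooth on $D^\circ$, such that $(c(u),w)$ and $(x,j(u)w)$ lie in the same leaf of
$\mathcal G$ for all $u\in D$ and $w\in S_-$. Put $\mu(u)=j(u)y$.

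Choose a leaf $L=\Lambda_x$ of $\fol_x$ in $S_-$ with $y\notin L$ and
$\dim L\leq l-3$. This is possible because either all leaves have codimension at
least two, or there are two focal manifolds. Pick $b\in L$, and note that
$b\notin K_xy$. We claim that
\begin{equation}\label{degree}
\mu:(D,\partial D)\to(S_-,S_-\setminus\{b\})\quad\text{has degree }\pm1.
\end{equation}

Let $L'=\Lambda^y$. Then $L'\subset D^\circ$ and $L'=\mu^{-1}(L)$. Over
$D^\circ$, the map $j$ identifies $(M,\Lambda)$ with $D^\circ\times(S_-,L)$, and
it identifies $D^\circ\times\{y\}$ with the graph of $\mu$. Since
$\Lambda\to S_-$ is a submersion, $\mu$ is transverse to $L$. Consider the
commutative diagram
\[
\begin{array}{ccc}
\pi_i(D^\circ,L')&\xrightarrow{\ (\mathrm{id},\mu)\ }&\pi_i(D^\circ\times S_-,D^\circ\times L)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\pi_i(S_+,L')&\longrightarrow&\pi_i(M,\Lambda).
\end{array}
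\]
The right and bottom arrows are isomorphisms, by the two bundle structures. The
left arrow is an isomorphism for $2\leq i\leq l-2$, both groups being
$\pi_{i-1}(L')$. It follows that $\mu:L'\to L$ induces isomorphisms on $\pi_i$
for $i\leq l-3$. It is therefore surjective on homology in degree $\dim L$, with
any local coefficients.

By transversality, $L'$ has the same dimension as $L$, and its orientation system
is the pull-back of that of $L$. So $\mu:L'\to L$ has twisted degree $\pm1$. A
regular value of this map is also a regular value of $\mu:D^\circ\to S_-$, with
the same preimages and, up to a common factor, the same signs. This
proves~\eqref{degree}.

Consequently $j$ generates
$\pi_{l-1}(\SO(l),U_{y,b})\cong\pi_{l-1}(S_-,S_-\setminus\{b\})$. The boundary
of a generator is $\pm\tau$, and $j(\partial D)\subset K_x$. By
Proposition~\ref{large}, $K_x$ has a large subgroup. By Lemma~\ref{boundary},
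$\fol$ has a boundary point of type $N\geq l-\rho(l)$.

\subsection{The quartic}
Let $\Sigma$, $h$ and $p$ be as in Lemma~\ref{poly}, and let $(x,y)$ now denote
a variable point of $E_+\oplus E_-$. For $\lambda>0$, the map
$(x,y)\mapsto(\lambda x,y)$ takes leaves to leaves, so these maps preserve the
strata. Thus $h(\lambda x,y)$ is basic and vanishes on $\Sigma$, and so it is a
multiple of $h$. This shows that $h$ is bihomogeneous. Both degrees are even,
since $h\geq0$.

If $h$ did not depend on $x$, it would be a multiple of a power of $|y|^2$,
because $S_-$ is a leaf. Then $\Sigma$ would be the cone over $S_+$, and $\fol$
would have codimension one. The same applies with $x$ and $y$ exchanged. As
$\deg h\leq4$ by Proposition~\ref{criterion}, $h$ has bidegree $(2,2)$.

Comparing bidegrees in~\eqref{heq}, and using that $p$ is constant on $S_\pm$,
we find $p=c_1|x|^2+c_2|y|^2$ and
\[ |\nabla_yh|^2=4c_1|x|^2h,\qquad |\nabla_xh|^2=4c_2|y|^2h. \]
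At a maximum point of $h$ on $M$ we have $\nabla_xh=2hx$ and $\nabla_yh=2hy$.
Hence $c_1=c_2$, and $\fol$ is composed by Proposition~\ref{criterion}. This
proves Proposition~\ref{product}.\qed

\section{The irreducible case}\label{irred}

\begin{prop}\label{fkm}
Let $n\geq600$ and $\dim X\geq2$. If $\fol$ is irreducible and satisfies
condition~(c) of the Main Theorem, then $\fol$ is composed.
\end{prop}

A foliation contained in an isoparametric foliation with $g\leq2$ is reducible.
So by Theorem~\ref{class}, $n=2l$ and $\fol$ is contained in some $\tilde\fol_C$.

\begin{lem}\label{spheres}
For every $P\in\sphere^m$, the sphere $\sphere(E_+(P))$ lies in a leaf of $\fol$.
\end{lem}

\begin{proof}
Let $t$ be the distance to $M_-$. Let $f$ be a basic polynomial, and let
$\tilde f$ be its composition with the nearest point projection to $M_-$, defined
for $0<t<\pi/4$. By Lemma~\ref{slide}, $\tilde f$ is basic. Thus $\nabla t$ and
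$\tilde u=\nabla\tilde f$ are orthogonal horizontal vector fields. At a principal
point with $\tilde u\neq0$, O'Neill's formula shows that the plane they span in
$X_0$ has curvature at most $1+3|\nabla_{\tilde u}\nabla t|^2/|\tilde u|^2$. Since
this curvature is at least $4$, we get
\[ |\nabla_{\tilde u}\nabla t|\geq|\tilde u|. \]
By continuity this holds wherever $0<t<\pi/4$.

Let $z\in M_-$ and $e\in\sphere(\nu_z)$, and let $u$ be the gradient of
$f|_{M_-}$ at $z$. At the point $\cos t\,z+\sin t\,e$ we have
\[ \tilde u=(\cos t-\sin t\,A_e)^{-1}u,\qquad
\nabla_{\tilde u}\nabla t=-(\sin t+\cos t\,A_e)(\cos t-\sin t\,A_e)^{-1}\tilde u. \]
Letting $t\to0$ gives $|A_eu|\geq|u|$. The eigenvalues of $A_e$ are $0$ and
$\pm1$, so $u\perp\ker A_e$.

Now let $z\in\sphere(E_+(P))$, and let $\xi\in E_+(P)$ be a unit vector
orthogonal to $z$. As $l>2m$, we can choose $e$ in $\nu_z\cap\nu_\xi$.
By~\eqref{normal}, the constant vector $e$ is normal to $M_-$ along the great
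circle through $z$ and $\xi$. Hence $A_e\xi=0$ and $df(\xi)=0$. All basic
polynomials are therefore constant on $\sphere(E_+(P))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fkm}]
Let $L\subset M_-$ be the leaf containing $S=\sphere(E_+(P_0))$. Along $S$ we
have $\nu_zL=\nu_z\oplus D_z$, where $D_z=\nu_zL\cap T_zM_-$ has dimension at
most $m$. The distance to $M_-$ is basic, so admissible maps preserve this
splitting. Fix $z\in S$. The structure group of the bundle $\nu|_S$ then reduces
to the image $\bar K$ of $K_z$ in $\SO(\nu_z)$.

For every $z'\in S$, the map $P_1$ takes $T_{z'}S$ isometrically onto
\[ \nu_{z'}\oplus\mathrm{span}(P_2z',\ldots,P_mz'). \]
Hence $TS\cong\nu|_S\oplus\RR^{m-1}$, and the structure group of $TS$ reduces to
$\bar K\subset\SO(l-1)$. We apply Proposition~\ref{large}, with $a$ fixed by
$\SO(l-1)$ and $b=-a$. It gives a large normal subgroup of $\bar K$. The
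corresponding simple factor of $K_z$ acts trivially on $D_z$, because
$\dim D_z\leq\rho(l)$. By Lemma~\ref{boundary}, $\fol$ has a boundary point of
type $N\geq l-\rho(l)$.

Since $\fol$ is irreducible, every basic quadratic form is a multiple of $r^2$.
So in Proposition~\ref{criterion} the polynomial $h$, which has zeros on
$\sphere$, has degree $4$, and $p$ is a multiple of $r^2$. Therefore $\fol$ is
composed.
\end{proof}

\section{Spherical joins}\label{joins}

\begin{prop}\label{join}
If $X=\frac12(Y_1*Y_2)$ and $\dim X\geq2$, then $\fol$ is contained in an
isoparametric foliation.
\end{prop}

\begin{proof}
Let $t:X\to[0,\pi/4]$ be the distance to $Y_1$, and call the segments of the join
from $Y_1$ to $Y_2$ \emph{radial}. The tangent cones along the interior of a
radial segment are all isometric, so this interior either lies in $X_0$ or misses
it. The Euclidean cone over $2X$ is the product of the cones over $Y_1$ and
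$Y_2$. On its Riemannian part this splitting is smooth, and $\cos2t$ is the
length of the first component of the unit radial vector field. So $t$ is smooth
on $X_0\cap\{0<t<\pi/4\}$.

We claim that a horizontal geodesic which projects to a radial segment continues
along another radial segment. Suppose that it arrives at $x$, with
$\pi(x)\in Y_2$. The space of directions at $\pi(x)$ is $Y_1*Y'$, where $Y'$ is
the space of directions of $Y_2$. It is also the quotient of the unit normal
sphere at $x$ by the disconnected slice foliation. The leaves of this foliation
are equidistant, and they are permuted by $-1$, being level sets of homogeneous
polynomials~\cite{MR1}. Let $A$ and $A'$ be the preimages of $Y_1$ and $Y'$. We
must show that $A=-A$, and this is clear if $Y'$ is empty.

Otherwise $A$ is the set of points at distance at least $\pi/2$ from $A'$, and so
it spans a convex cone. Take $a\in A$ in the relative interior of this cone. Each
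leaf in $A'$ has a point $a'$ at distance $\pi/2$ from $a$. The function
$\scal{\cdot,a'}$ is nonpositive on $A$ and vanishes at $a$, so $a'\perp A$. The
unit vectors orthogonal to $A$ are those at distance $\pi/2$ from $A\cup-A$, and
hence they form a union of leaves. Thus $A'\perp A$, which gives $A=-A$. The
claim follows, the argument at $Y_1$ being the same. Since $-1$ preserves
principal leaves, if the interior of the first segment lies in $X_0$, then so
does that of the next.

Let $H$ be a small piece of the level hypersurface $\{t\circ\pi=\pi/8\}$ through
a principal point. By the claim, the normal exponential map at any distance
$\theta\notin\frac\pi8+\frac\pi4\ZZ$ takes $H$ into a smooth level hypersurface
of $t\circ\pi$, which the geodesics meet orthogonally. Following the geodesics
back gives a smooth local inverse. So $H$ has no focal point at distance
$\theta$. Its principal curvatures therefore lie in a finite set, and they are
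constant.

Let $\Psi$ be the polynomial of the isoparametric foliation determined by $H$.
Near $H$ it is a function of $t\circ\pi$. By analyticity, $\Psi$ is constant on
every leaf of $\fol$ which passes near $H$. The polynomial $\Psi-[\Psi]$ thus
vanishes on an open set, and $\Psi$ is basic.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Formula~\eqref{quot} shows that (a) implies (b). A spherical join has curvature
$\geq1$, so (b) implies (c) by Proposition~\ref{join}. Clearly (c) implies~(d).
If $\fol$ is reducible, then (d) implies (a) by Lemma~\ref{poles} and
Proposition~\ref{product}. If $\fol$ is irreducible, then (c) implies (a) by
Proposition~\ref{fkm}.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary~\ref{cor1} follows from the equivalence of (a) and (b), together
with~\eqref{quot} and $m\leq\rho(n/2)$.

For Corollary~\ref{cor2}, choose a leaf $L$ and a point $y$ at distance at least
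$\pi/2$ from it, so that $f=\scal{\cdot,y}\leq0$ on $L$. If $\fol$ were
irreducible, then $[f]=0$, and so $f=0$ on $L$. Then $[f^2]$ would be a nonzero
basic quadratic form vanishing on $L$, which is impossible. So $\fol$ is
reducible. If $\kappa_X>1$, the Main Theorem shows that $\fol$ is composed and
that $\kappa_X\geq4$. The diameter bound gives $\kappa_X\leq4$.
\end{proof}

\end{document}
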